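\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\UC}{\mathit{UC}}
\newcommand{\PO}{\mathit{PO}}
\newcommand{\tie}{\mathrm{tie}}

\title{Escaping the No-Show Paradox via Rare Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moulin proved that, with at least four alternatives, every single-valued Condorcet extension sometimes rewards a voter for abstaining. Set-valued rules can avoid this paradox when sets are compared by Kelly's or Fishburn's extension, but the known examples return ties on a constant fraction of all profiles. We determine how frequent ties must be. For every $t$, we give a pairwise, neutral, and Pareto-optimal Condorcet extension that no group of at most $t$ voters can Fishburn-manipulate by abstaining and that returns a tie on only an $O(t/\sqrt n)$ fraction of the profiles with $n$ voters. This order is optimal among anonymous rules, even for Kelly's extension. We also prove that rare ties require giving up monotonicity: no anonymous, monotonic, and asymptotically resolute Condorcet extension satisfies Kelly-participation.
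\end{abstract}

\section{Introduction}

A central negative result on majority-based voting is due to \citet{Moulin}: if there are at least four alternatives and sufficiently many voters, every single-valued rule that elects Condorcet winners violates \emph{participation}. That is, some voter obtains a better outcome by staying at home than by voting sincerely. This phenomenon is known as the no-show paradox.

Most voting rules are not single-valued, since they occasionally end in a tie. Whether Moulin's theorem carries over to such social choice correspondences (SCCs) depends on how voters compare sets. It does if voters only care about the best element of a set, or only about the worst one \citep{JPG,BGP}. A voter who does not know how ties are broken may be more cautious and abstain only if this cannot hurt her. Such behavior is modelled by the preference extensions of \citet{Kelly} and \citet{Fishburn}, and under these extensions there are Condorcet extensions that satisfy participation \citep{BBGH}.

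The known examples, such as the top cycle, are indecisive. They return several alternatives in typical profiles without a Condorcet winner, and these make up a constant fraction of all profiles, however large the electorate is. Moreover, \citet{BBGH} showed that, for five or more alternatives, no Pareto-optimal SCC that only depends on the majority relation satisfies Fishburn-participation. This leaves a basic question which, to our knowledge, has not been answered for more than three alternatives: can a Condorcet extension satisfy participation and still select a single winner in almost all elections?

We show that it can, and we determine the cost. Our rule returns the maximin winner if this alternative is unique, and the weighted uncovered set otherwise. It is Pareto-optimal, only depends on the majority margins, and satisfies Fishburn-participation for any number of alternatives. Its ties occur in exactly the same profiles as those of the maximin rule. A variant resists abstention by groups of up to $t$ voters and has tie probability $O(t/\sqrt n)$, and we prove a matching lower bound.

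The rule is not monotonic, and our last theorem shows that this is unavoidable. With at least four alternatives, the tie probability of an anonymous and monotonic Condorcet extension that satisfies Kelly-participation does not converge to zero. Thus, for monotonic rules, Moulin's theorem survives when single-valuedness is only required asymptotically and voters are as cautious as Kelly's extension allows.

\section{Related Work}

The closest work is by \citet{BBGH}, who study abstention under Kelly's and Fishburn's extensions. Apart from the computer-aided impossibility mentioned above, they give sufficient conditions for Kelly-participation that are met by several tournament solutions. For three alternatives, \citet{BDP} note that the maximin rule satisfies Fishburn-participation. This fails for four alternatives, as the example in Section~\ref{sec:prelims} shows.

\citet{Perez} considers the \emph{strong} no-show paradox, in which a voter's favorite loses because she votes. He shows that most Condorcet extensions suffer from it, with the maximin rule being an exception. \citet{Duddy} proves that the strong paradox cannot be avoided when voters may report indifferences. \citet{Holliday} proves that it cannot be avoided by resolvable Condorcet extensions that never elect Condorcet losers.

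A different line of work keeps single-valuedness and counts violations. \citet{Xia} shows that every single-valued rule violates Condorcet-consistency or participation of groups of size $t$ with probability $\Omega(t/\sqrt n)$. Our Theorem~\ref{thm:lower} is a set-valued counterpart of this result and uses the same idea of scaling Moulin's construction by $\sqrt n$. In contrast, the rules of Theorem~\ref{thm:main} satisfy both axioms on every profile.

\section{Preliminaries}\label{sec:prelims}

Let $A$ be a set of $m\ge2$ alternatives. A \emph{profile} $R$ assigns a strict total order $\succ_i$ on $A$ to every voter $i$ of a finite and non-empty electorate, whose size is denoted by $|R|$. If $R$ and $S$ have disjoint electorates, $R+S$ denotes their union. For sets $X,Y\subseteq A$, we write $X\succ_i Y$ if $x\succ_i y$ for all $x\in X$ and $y\in Y$.

The \emph{margin} $g_R(x,y)$ is the number of voters who prefer $x$ to $y$ minus the number of voters who prefer $y$ to $x$. Hence, $g_R(x,x)=0$ and $g_{R+S}=g_R+g_S$. The \emph{maximin score} of $x$ is
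\[
s_R(x)=\min_{y\ne x}g_R(x,y).
\]
An alternative with the highest score is a \emph{maximin winner}, and an alternative with a positive score is a \emph{Condorcet winner}. A Condorcet winner is the only maximin winner, as all other scores are then negative.

Following \citet{DL}, we say that $y$ \emph{covers} $z$ in $R$ if
\[
g_R(y,z)>0\quad\text{and}\quad g_R(y,w)\ge g_R(z,w)\ \text{ for all }w\in A.
\]
The \emph{weighted uncovered set} $\UC(R)$ consists of the alternatives that are not covered.

\subsubsection*{Social Choice Correspondences}

An SCC $f$ maps every profile to a non-empty subset of $A$. It is \emph{anonymous} if it ignores the names of the voters and \emph{neutral} if it commutes with permutations of the alternatives. We also need the following properties.

\begin{itemize}
\item $f$ is \emph{pairwise} if $f(R)$ only depends on $g_R$. This implies anonymity.
\item $f$ is a \emph{Condorcet extension} if $f(R)=\{x\}$ whenever $x$ is the Condorcet winner.
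\item $f$ is \emph{Pareto-optimal} if $f(R)\subseteq\PO(R)$ for all $R$. Here, $\PO(R)$ is the set of alternatives to which no alternative is unanimously preferred.
\item $f$ is \emph{monotonic} if a chosen alternative remains chosen when one voter moves it up by one position.
\end{itemize}

The \emph{tie probability} $\tie_f(n)$ is the fraction of profiles $R$ on the electorate $\{1,\dots,n\}$ with $|f(R)|\ge2$. An SCC is \emph{asymptotically resolute} if $\tie_f(n)\to0$.

\subsubsection*{Preference Extensions and Participation}

For distinct non-empty sets $X$ and $Y$, Kelly's and Fishburn's extensions are given by
\begin{align*}
X\succ_i^K Y&\iff x=y\text{ or }x\succ_i y\ \text{ for all }x\in X,\ y\in Y,\\
X\succ_i^F Y&\iff X\setminus Y\succ_i Y\ \text{ and }\ X\succ_i Y\setminus X.
\end{align*}
Let $t\ge1$ be an integer. An SCC $f$ satisfies \emph{$t$-Fishburn-participation} if there are no profiles $R$ and $S$ with $|S|\le t$ such that $f(R)\succ_i^F f(R+S)$ for all voters $i$ in $S$. We define \emph{$t$-Kelly-participation} in the same way and omit $t$ when $t=1$. Since $X\succ_i^K Y$ implies $X\succ_i^F Y$, the Fishburn version is the stronger requirement.

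\begin{figure}[tb]
\centering
\begin{tabular}{cccc}
3&3&5&4\\\hline
$a$&$a$&$d$&$b$\\
$d$&$d$&$b$&$c$\\
$c$&$b$&$c$&$a$\\
$b$&$c$&$a$&$d$
\end{tabular}
\qquad
\begin{tabular}{c|cccc|cc}
$j$&$s(a)$&$s(b)$&$s(c)$&$s(d)$&maximin&$f_1$\\\hline
0&$-3$&$-7$&$-9$&$-5$&$\{a\}$&$\{a\}$\\
1&$-4$&$-6$&$-8$&$-6$&$\{a\}$&$\{a\}$\\
2&$-5$&$-5$&$-7$&$-7$&$\{a,b\}$&$\{a,b,c,d\}$\\
3&$-6$&$-4$&$-6$&$-8$&$\{b\}$&$\{b\}$
\end{tabular}
\caption{Moulin's profile (left) and the effect of adding $j$ voters with $c\succ a\succ b\succ d$ (right). The rule $f_1$ is defined in Section~\ref{sec:results}.}
\label{fig:example}
\end{figure}

Figure~\ref{fig:example} shows that the maximin rule violates Kelly-participation: the second additional voter prefers $\{a\}$ to $\{a,b\}$.

\section{Results}\label{sec:results}

Call an alternative $x$ \emph{$t$-safe} in $R$ if it is the Condorcet winner or if $s_R(x)>s_R(y)+t$ for all $y\ne x$. A $t$-safe alternative is the unique maximin winner, so the following SCC is well-defined:
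\[
f_t(R)=\begin{cases}\{x\}&\text{if $x$ is $t$-safe in $R$,}\\ \UC(R)&\text{if no alternative is $t$-safe in $R$.}\end{cases}
\]
All scores have the same parity as $|R|$. Consequently, every unique maximin winner is $1$-safe, and $f_1$ only differs from the maximin rule when that rule produces a tie.

\begin{theorem}\label{thm:main}
For all $m\ge2$ and $t\ge1$, the SCC $f_t$ is a pairwise, neutral, and Pareto-optimal Condorcet extension that satisfies $t$-Fishburn-participation. Moreover,
\[
\tie_{f_t}(n)\le m^4(t+1)\sqrt{3/n}\qquad\text{for all }n.
\]
\end{theorem}

The reason is that the weighted uncovered set contains a strongest opponent of every alternative other than a Condorcet winner. If new voters destroy the safety of $x$, one of them must rank such an opponent above $x$. This voter does not prefer $\{x\}$ to the new choice set. The same argument, applied to reversed ballots, handles voters who make an alternative safe. Finally, the safety margin prevents a group of size at most $t$ from replacing one safe alternative with another one that all of its members like less.

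The next theorem shows that ties cannot be made rarer by more than a constant factor, even without pairwiseness, neutrality, and Pareto-optimality.

\begin{theorem}\label{thm:lower}
For every $m\ge4$, there are $\delta>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and $t\le\sqrt n$. If $f$ is an anonymous Condorcet extension that satisfies $t$-Kelly-participation, then $\tie_f(n')\ge\delta t/\sqrt n$ for some $n'\in[n,n+9\sqrt n]$.
\end{theorem}

For the proof, we identify a constant fraction of profiles in which $a$ is the only possible unique winner. After adding about $8\sqrt n$ voters who rank $c$ first and $a$ second, neither $a$ nor $c$ can be the unique winner. A tie must therefore occur on the way. Under monotonicity, each such tie gives rise to $\sqrt n$ tied profiles, and the profiles obtained from different starting points are distinct. This yields our second main result.

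\begin{theorem}\label{thm:mono}
For every $m\ge4$, there are $\delta>0$ and $n_0$ such that the following holds for all $n\ge n_0$. If $f$ is an anonymous and monotonic Condorcet extension that satisfies Kelly-participation, then $\tie_f(n')\ge\delta$ for some $n'\in[n,n+9\sqrt n]$. In particular, $f$ is not asymptotically resolute.
\end{theorem}

We close with several remarks on the scope of these theorems.

\begin{remark}[Role of the axioms]
In Theorem~\ref{thm:mono}, none of monotonicity, participation, and Condorcet-consistency can be dropped, as witnessed by $f_1$, the maximin rule, and Borda's rule, respectively. The assumption $m\ge4$ is needed because, for three alternatives, the maximin rule with a fixed tie-breaking order satisfies participation \citep{Moulin}. In Theorem~\ref{thm:main}, the margins cannot be replaced with the majority relation when $m\ge5$ \citep{BBGH}.
\end{remark}

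\begin{remark}[Large groups]
Taking $t=\lfloor\sqrt n\rfloor$ in Theorem~\ref{thm:lower} shows that, for $m\ge4$, no anonymous and asymptotically resolute Condorcet extension resists abstention by groups of arbitrary size.
\end{remark}

\begin{remark}[Other preference extensions]
Replace $\UC(R)$ with $\PO(R)$ in the definition of $f_1$. The resulting SCC need not be pairwise, but no voter can gain by abstaining under the extension of \citet{Gard} or under stochastic dominance with uniform tie-breaking. Both extensions agree with Fishburn's when one of the sets is a singleton. As $\UC\subseteq\PO$, the proof of Theorem~\ref{thm:main} covers these cases. It remains to consider a voter $i$ who changes the outcome from $X=\PO(R)$ to a larger Pareto set $Y$. Let $z$ be her worst element of $Y\setminus X$. Some $y\in X$ is unanimously preferred to $z$ in $R$, so $z\succ_i y$. Hence $X\succ_i Y\setminus X$ fails, which G\"ardenfors' extension requires when $X\subsetneq Y$. Moreover, the alternatives that she likes at least as much as $z$ include all of $Y\setminus X$ but not all of $X$. They thus form a strictly larger fraction of $Y$ than of $X$.
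\end{remark}

\begin{remark}[Preference reversal]
No voter can Fishburn-manipulate $f_2$ by reporting the reverse of her ranking. Indeed, adding two copies of her true ranking to the manipulated profile restores the margins of the truthful profile, so a manipulation would violate $2$-Fishburn-participation. For single-valued Condorcet extensions with $m\ge4$, this kind of manipulation is unavoidable \citep{SZ,Peters}.
\end{remark}

\appendix
\section{Omitted proofs}

We first collect properties of the weighted uncovered set and of safe alternatives. We then prepare the lower bounds and finally prove the three theorems.

\subsection{Structure of the Weighted Uncovered Set}

We repeatedly use the following observation. If all voters of a profile $S$ prefer $y$ to $z$, then
\begin{equation}\label{eq:unanimous}
g_S(y,z)=|S|\quad\text{and}\quad g_S(y,w)\ge g_S(z,w)\ \text{ for all }w\in A.
\end{equation}

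\begin{lemma}\label{lem:uc}
Let $R$ be a profile.
\begin{enumerate}
\item[(i)] Every alternative outside of $\UC(R)$ is covered by an element of $\UC(R)$.
\item[(ii)] $\UC(R)\subseteq\PO(R)$, and a unique maximin winner belongs to $\UC(R)$.
\item[(iii)] If $x$ is not a Condorcet winner, then $s_R(x)=g_R(x,y)$ for some $y\in\UC(R)\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $x$ covers $y$ and $y$ covers $z$. Then $g_R(x,z)\ge g_R(y,z)>0$ and $g_R(x,w)\ge g_R(z,w)$ for all $w$. Covering is thus transitive and irreflexive, and the claim follows because $A$ is finite.

(ii) The inclusion follows from \eqref{eq:unanimous}. If $y$ covers $x$, then $g_R(y,w)\ge g_R(x,w)\ge s_R(x)$ for all $w\notin\{x,y\}$, and $g_R(y,x)>0>g_R(x,y)\ge s_R(x)$. Hence, $s_R(y)\ge s_R(x)$, and $x$ is not the unique maximin winner.

(iii) Choose $z\ne x$ with $g_R(x,z)=s_R(x)\le0$. If $z\in\UC(R)$, we are done. Otherwise, some $y\in\UC(R)$ covers $z$. We have $y\ne x$ because $g_R(y,z)>0$. Moreover, $g_R(x,y)\le g_R(x,z)=s_R(x)$, so equality holds.
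\end{proof}

\begin{lemma}\label{lem:ucpart}
There are no profiles $R$ and $S$ such that $\UC(R)\succ_i^F\UC(R+S)$ for all voters $i$ in $S$.
\end{lemma}

\begin{proof}
Assume otherwise, and let $X=\UC(R)$ and $Y=\UC(R+S)$.

First suppose that there is $z\in X\setminus Y$. By Lemma~\ref{lem:uc}(i), some $y\in Y$ covers $z$ in $R+S$. All voters in $S$ prefer $z$ to $y$ since $X\setminus Y\succ_i Y$. By \eqref{eq:unanimous}, subtracting $g_S$ from $g_{R+S}$ preserves the inequalities that define the covering of $z$ by $y$. Thus, $y$ covers $z$ in $R$, which contradicts $z\in X$.

Otherwise, $X\subsetneq Y$. Choose $z\in Y\setminus X$ and $y\in X$ such that $y$ covers $z$ in $R$. All voters in $S$ prefer $y$ to $z$ since $X\succ_i Y\setminus X$. By \eqref{eq:unanimous}, $y$ also covers $z$ in $R+S$, which contradicts $z\in Y$.
\end{proof}

\subsection{Safe Alternatives}

Adding a profile $S$ changes every margin, and hence every score, by at most $|S|$.

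\begin{lemma}\label{lem:stay}
Let $x$ be $t$-safe in $R$. If all voters in $S$ prefer $x$ to every element of $\UC(R+S)\setminus\{x\}$, then $x$ is $t$-safe in $R+S$.
\end{lemma}

\begin{proof}
We may assume that $x$ is not the Condorcet winner in $R+S$. Lemma~\ref{lem:uc}(iii) then provides $y\in\UC(R+S)\setminus\{x\}$ with
\[
0\ge s_{R+S}(x)=g_{R+S}(x,y)=g_R(x,y)+|S|\ge s_R(x)+|S|.
\]
In particular, $x$ is not the Condorcet winner in $R$, so its score in $R$ exceeds all other scores by more than $t$. This remains true in $R+S$, because the score of $x$ grows by at least $|S|$ and no score grows by more.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $|S|\le t$. If $x$ is $t$-safe in $R$ and $y\ne x$ is $t$-safe in $R+S$, then some voter in $S$ prefers $y$ to $x$.
\end{lemma}

\begin{proof}
Assume that all voters in $S$ prefer $x$ to $y$. If $x$ is the Condorcet winner in $R$, then
\[
s_{R+S}(y)\le g_R(y,x)-|S|<-|S|<s_{R+S}(x),
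\]
although $y$ is the maximin winner in $R+S$. If $y$ is the Condorcet winner in $R+S$, then
\[
s_R(x)\le g_{R+S}(x,y)-|S|<-|S|<s_R(y),
\]
although $x$ is the maximin winner in $R$. In the remaining case, $s_R(x)-s_R(y)>t$ and $s_{R+S}(x)-s_{R+S}(y)<-t$. This is impossible since the difference changes by at most $2|S|\le2t$.
\end{proof}

\subsection{Implications of Participation}\label{app:implications}

Throughout this subsection, $m\ge4$ and $f$ is an anonymous Condorcet extension that satisfies Kelly-participation. Let $\omega_R(y)=\max_{z\in A}g_R(z,y)$, which is non-negative as we may take $z=y$. The following lemma adapts an argument of \citet{Moulin} to SCCs.

\begin{lemma}\label{lem:defend}
Let $f(R)=\{x\}$. Then the outcome remains $\{x\}$ when adding a voter who ranks $x$ first. Moreover, there is no $y$ with $g_R(y,x)\ge\omega_R(y)+2$.
\end{lemma}

\begin{proof}
A voter $i$ who ranks $x$ first has $\{x\}\succ_i^K Y$ for every non-empty $Y\ne\{x\}$, which proves the first claim. If there were an alternative $y$ as in the second claim, we could successively add $\omega_R(y)+1$ voters who rank $x$ first and $y$ second. The outcome would remain $\{x\}$, even though $y$ becomes the Condorcet winner.
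\end{proof}

By anonymity, we can identify a profile with its \emph{count vector} $k$, where $k_\rho$ is the number of voters with ranking $\rho$. Let $q=m!$, let $|k|=\sum_\rho k_\rho$, and let $e_\rho$ be the unit vector of $\rho$.

Fix four alternatives $a,b,c,d$ and call the remaining ones \emph{dummies}. Let $M$ be the skew-symmetric matrix with
\[
M(b,a)=M(c,a)=9,\quad M(a,d)=11,\quad M(d,b)=M(d,c)=13,\quad M(b,c)=15,
\]
with $M(x,z)=11$ for all $x\in\{a,b,c,d\}$ and dummies $z$, and with entry $0$ for pairs of dummies. Let $r$ be a ranking that starts with $c,a,b,d$, and let $r'$ arise from $r$ by swapping $c$ and $a$. For $n\ge4$, put $\lambda=\sqrt n$ and $u=\lceil8\lambda\rceil\le9\lambda$. We call a count vector $k$ with $|k|=n$ \emph{critical} if
\[
|g_k(x,y)-\lambda M(x,y)|\le\lambda/4\quad\text{for all }x,y\in A.
\]

\begin{lemma}\label{lem:critical}
Let $k$ be critical.
\begin{enumerate}
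\item[(i)] If $f(k)$ is a singleton, then $f(k)=\{a\}$.
\item[(ii)] $f(k+ue_r)\ne\{a\}$.
\item[(iii)] $f(h)\ne\{c\}$ for every count vector $h=k+je_r+\ell(e_r-e_{r'})$ with $0\le j\le u$ and $\ell\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, we apply Lemma~\ref{lem:defend} and use that $1.5\lambda\ge2$.

(i) We have $\omega_k(a)\le9.25\lambda$, while $a$ beats $d$ and every dummy by at least $10.75\lambda$. Similarly, $\omega_k(d)\le11.25\lambda$, while $d$ beats $b$ and $c$ by at least $12.75\lambda$. This excludes all singletons other than $\{a\}$.

(ii) The new voters rank $c$ first. In $k+ue_r$, the worst defeat of $c$ is therefore at most $15.25\lambda-u\le7.25\lambda$, while $c$ beats $a$ by at least $8.75\lambda$.

(iii) The parameter $\ell$ only affects the margin between $a$ and $c$. We have
\[
g_h(b,c)\ge14.75\lambda-j,\qquad g_h(d,b)\le13.25\lambda-j,\qquad g_h(a,b)\le-8.75\lambda+j\le0,
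\]
where the last inequality uses $j\le8\lambda+1$ and $\lambda\ge2$. Since $b$ beats $c$ and all dummies, it follows that $\omega_h(b)\le13.25\lambda-j\le g_h(b,c)-1.5\lambda$.
\end{proof}

\subsection{Probability Estimates}

Let $P(k)$ be the probability that $|k|$ independent and uniformly random rankings have the count vector $k$. For anonymous $f$, the number $\tie_f(n)$ is the sum of $P(k)$ over all $k$ with $|k|=n$ and $|f(k)|\ge2$.

\begin{lemma}\label{lem:prob}
For every $m\ge4$, there are $p,\gamma>0$ and $n_0$ such that, for all $n\ge n_0$, there is a set $E_n$ of critical count vectors with the following properties.
\begin{enumerate}
\item[(i)] $\sum_{k\in E_n}P(k)\ge p$.
\item[(ii)] $k_\rho\ge\sqrt n$ for all $k\in E_n$ and all rankings $\rho$.
\item[(iii)] $P(h)\ge\gamma P(k)$ for all $k\in E_n$ and all count vectors $h$ with $\|h-k\|_1\le11\sqrt n$.
\end{enumerate}
\end{lemma}

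\begin{proof}
The map $k\mapsto g_k$ extends linearly to real vectors and sends the all-ones vector $\mathbf 1$ to zero. Let $V$ be the space of vectors with coordinate sum zero. If two rankings differ by swapping adjacent alternatives $x$ and $y$, the difference of their unit vectors lies in $V$ and only has a non-zero margin between $x$ and $y$. Hence, there is $v\in V$ with $g_v=M$. Choose a bounded open neighborhood $B$ of $v$ in $V$ on which all margins are within $1/4$ of $M$, and let
\[
E_n=\Bigl\{k:\ |k|=n,\ \bigl(k-\tfrac nq\mathbf 1\bigr)/\sqrt n\in B\Bigr\}.
\]
All elements of $E_n$ are critical. By the central limit theorem, the normalized count vector converges to a Gaussian distribution with full support on $V$, which gives (i). Since $B$ is bounded, $k_\rho=n/q+O(\sqrt n)$ for all $k\in E_n$, which gives (ii).

For (iii), go from $k$ to $h$ by adding or removing one voter at a time, using at most $11\sqrt n$ steps. Every intermediate vector $k'$ satisfies $|k'|=n+O(\sqrt n)$ and $k'_\rho=n/q+O(\sqrt n)$. Therefore,
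\[
\frac{P(k'+e_\rho)}{P(k')}=\frac{|k'|+1}{q\,(k'_\rho+1)}=1+O(1/\sqrt n),
\]
with constants that only depend on $m$. A product of at most $11\sqrt n$ such factors and their inverses is bounded from below by a positive constant.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition, $f_t$ is a pairwise and neutral Condorcet extension. It is Pareto-optimal by Lemma~\ref{lem:uc}(ii).

\medskip\noindent\textbf{Step 1: Participation.}
Assume that $|S|\le t$ and $f_t(R)\succ_i^F f_t(R+S)$ for all voters $i$ in $S$. We distinguish four cases.

If neither $R$ nor $R+S$ has a $t$-safe alternative, we contradict Lemma~\ref{lem:ucpart}. If both have one, we contradict Lemma~\ref{lem:jump}.

If only $R$ has a $t$-safe alternative $x$, then all voters in $S$ prefer $x$ to every element of $\UC(R+S)\setminus\{x\}$. By Lemma~\ref{lem:stay}, $x$ is $t$-safe in $R+S$, a contradiction.

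If only $R+S$ has a $t$-safe alternative $y$, then all voters in $S$ prefer every element of $\UC(R)\setminus\{y\}$ to $y$. We cancel these voters with reversed ballots, a standard device for pairwise SCCs \citep[see, e.g.,][]{BL}. Let $\bar S$ consist of new voters whose rankings are the reverses of those in $S$. The profiles $R+S+\bar S$ and $R$ have the same margins, so all voters in $\bar S$ prefer $y$ to every element of $\UC(R+S+\bar S)\setminus\{y\}$. By Lemma~\ref{lem:stay}, $y$ is $t$-safe in $R+S+\bar S$ and thus in $R$, a contradiction.

\medskip\noindent\textbf{Step 2: Tie probability.}
If $|f_t(R)|\ge2$, then the two highest scores differ by at most $t$. So there are alternatives $x\ne y$, $x'\ne x$, and $y'\ne y$ with
\begin{equation}\label{eq:close}
|g_R(x,x')-g_R(y,y')|\le t.
\end{equation}
Fix these four alternatives and let $R$ be uniformly random. Then $g_R(x,x')-g_R(y,y')=2\sum_{i=1}^n\xi_i$, where the $\xi_i\in\{-1,0,1\}$ are independent, identically distributed, and symmetric. The probability that $\xi_i\ne0$ is $1$ if the pairs $\{x,x'\}$ and $\{y,y'\}$ coincide, $1/3$ or $2/3$ if they share one element, and $1/2$ if they are disjoint.

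The number $N$ of non-zero terms is thus binomial with success probability at least $1/3$, so $\mathbb E[1/(N+1)]\le3/n$. Given $N$, the sum takes each value with probability at most $\binom{N}{\lfloor N/2\rfloor}2^{-N}\le(N+1)^{-1/2}$. At most $t+1$ values are compatible with \eqref{eq:close}. By Jensen's inequality, \eqref{eq:close} therefore has probability at most $(t+1)\sqrt{3/n}$. A union bound over the four alternatives completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the notation of Appendix~\ref{app:implications} and Lemma~\ref{lem:prob}. Let $J=\lceil u/t\rceil$ and $u_j=\min\{jt,u\}$ for $j=0,\dots,J$. Since $t\le\sqrt n$, we have $J+1\le11\sqrt n/t$.

Let $k\in E_n$. We claim that one of the sets $f(k+u_je_r)$ is not a singleton. Otherwise, write $f(k+u_je_r)=\{x_j\}$. Lemma~\ref{lem:critical}(i) gives $x_0=a$. By $t$-Kelly-participation, $x_{j+1}$ is ranked at least as high as $x_j$ in $r$. Hence, $x_J\in\{a,c\}$, which contradicts parts (ii) and (iii) of Lemma~\ref{lem:critical}.

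For each fixed $j$, the map $k\mapsto k+u_je_r$ is injective. Lemma~\ref{lem:prob} thus yields
\[
\sum_{j=0}^J\tie_f(n+u_j)\ \ge\ \gamma\sum_{k\in E_n}P(k)\ \ge\ \gamma p .
\]
One of the summands is at least $\gamma p\,t/(11\sqrt n)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
If $\tie_f(n)\ge p/2$, we are done. Otherwise, by Lemmas~\ref{lem:critical}(i) and~\ref{lem:prob}(i), the set $E=\{k\in E_n: f(k)=\{a\}\}$ has probability at least $p/2$.

\medskip\noindent\textbf{Step 1: Every $k\in E$ produces many ties.}
By Lemma~\ref{lem:critical}(ii), there is a smallest $j=j(k)\in\{1,\dots,u\}$ with $f(k+je_r)\ne\{a\}$. This set contains $c$. If it did not, the last added voter would Kelly-prefer $\{a\}$ to it, because $c$ is the only alternative that she ranks above $a$. For $\ell=-1,0,\dots,\lfloor\sqrt n\rfloor$, define
\[
h(k,\ell)=k+je_r+\ell(e_r-e_{r'}).
\]
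These vectors are non-negative by Lemma~\ref{lem:prob}(ii). Increasing $\ell$ by one means that one voter moves $c$ up by one position. Monotonicity hence gives $c\in f(h(k,\ell))$ for all $\ell\ge0$. By Lemma~\ref{lem:critical}(iii), all these profiles are tied.

\medskip\noindent\textbf{Step 2: These ties are distinct.}
The profile $h(k,-1)$ arises from $k+(j-1)e_r$ by adding a voter with ranking $r'$, who ranks $a$ first. By the choice of $j$ and Lemma~\ref{lem:defend}, $f(h(k,-1))=\{a\}$.

Now suppose that we are given $h=h(k,\ell)$ with $k\in E$ and $\ell\ge0$. Then $j=|h|-n$. Moreover, $\ell+1$ is the smallest integer $i\ge1$ with $c\notin f(h-i(e_r-e_{r'}))$. Thus, $h$ determines $j$ and $\ell$, and therefore also $k$.

\medskip\noindent\textbf{Step 3: Counting.}
For $\ell\ge0$, we have $\|h(k,\ell)-k\|_1=j+2\ell\le11\sqrt n$. The first two steps and Lemma~\ref{lem:prob}(iii) imply
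\[
\sum_{j=1}^u\tie_f(n+j)\ \ge\ \sum_{k\in E}\ \sum_{\ell=0}^{\lfloor\sqrt n\rfloor}P(h(k,\ell))\ \ge\ \frac{\gamma p\sqrt n}{2}.
\]
Since $u\le9\sqrt n$, one of the summands on the left is at least $\gamma p/18$. The theorem follows with $\delta=\min\{p/2,\ \gamma p/18\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Brandl et~al.(2019)]{BBGH}
F.~Brandl, F.~Brandt, C.~Geist, and J.~Hofbauer. Strategic abstention based on preference extensions: Positive results and computer-generated impossibilities. \emph{Journal of Artificial Intelligence Research}, 66:1031--1056, 2019.

\bibitem[Brandt and Lederer(2023)]{BL}
F.~Brandt and P.~Lederer. Characterizing the top cycle via strategyproofness. \emph{Theoretical Economics}, 18, 2023.

\bibitem[Brandt et~al.(2017)]{BGP}
F.~Brandt, C.~Geist, and D.~Peters. Optimal bounds for the no-show paradox via SAT solving. \emph{Mathematical Social Sciences}, 90, 2017.

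\bibitem[Brandt et~al.(2025)]{BDP}
F.~Brandt, C.~Dong, and D.~Peters. Condorcet-consistent choice among three candidates. \emph{Games and Economic Behavior}, 153:113--130, 2025.

\bibitem[Duddy(2014)]{Duddy}
C.~Duddy. Condorcet's principle and the strong no-show paradoxes. \emph{Theory and Decision}, 77, 2014.

\bibitem[Dutta and Laslier(1999)]{DL}
B.~Dutta and J.-F. Laslier. Comparison functions and choice correspondences. \emph{Social Choice and Welfare}, 16, 1999.

\bibitem[Fishburn(1972)]{Fishburn}
P.~C. Fishburn. Even-chance lotteries in social choice theory. \emph{Theory and Decision}, 3, 1972.

\bibitem[G\"ardenfors(1976)]{Gard}
P.~G\"ardenfors. Manipulation of social choice functions. \emph{Journal of Economic Theory}, 13, 1976.

\bibitem[Holliday(2026)]{Holliday}
W.~H. Holliday. The incompatibility of the Condorcet winner and loser criteria with positive involvement and resolvability. arXiv:2601.10506, 2026.

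\bibitem[Jimeno et~al.(2009)]{JPG}
J.~L. Jimeno, J.~P\'erez, and E.~Garc\'ia. An extension of the Moulin no show paradox for voting correspondences. \emph{Social Choice and Welfare}, 33, 2009.

\bibitem[Kelly(1977)]{Kelly}
J.~S. Kelly. Strategy-proofness and social choice functions without single-valuedness. \emph{Econometrica}, 45, 1977.

\bibitem[Moulin(1988)]{Moulin}
H.~Moulin. Condorcet's principle implies the no show paradox. \emph{Journal of Economic Theory}, 45, 1988.

\bibitem[P\'erez(2001)]{Perez}
J.~P\'erez. The strong no show paradoxes are a common flaw in Condorcet voting correspondences. \emph{Social Choice and Welfare}, 18, 2001.

\bibitem[Peters(2017)]{Peters}
D.~Peters. Condorcet's principle and the preference reversal paradox. In \emph{Proceedings of TARK}, 2017. arXiv:1707.08760.

\bibitem[Sanver and Zwicker(2009)]{SZ}
M.~R. Sanver and W.~S. Zwicker. One-way monotonicity as a form of strategy-proofness. \emph{International Journal of Game Theory}, 38, 2009.

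\bibitem[Xia(2023)]{Xia}
L.~Xia. Semi-random impossibilities of Condorcet criterion. In \emph{Proceedings of AAAI}, 2023.

\end{thebibliography}
\end{document}
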